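# The Maximal Triple Higgs Source of Charged Higgs Pairs at Lepton Colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A charged Higgs pair can be produced in lepton annihilation alone or with a neutral Higgs boson $h_i$. These sources have so far been compared numerically, for selected spectra. We determine the exact tree-level maximum of $R=\sum_i\sigma(H^+H^-h_i)/\sigma(H^+H^-)$, at every $e^+e^-$ energy, over the general CP-violating Two-Higgs-Doublet Model (2HDM). We assume tree-level unitarity, a non-negative quartic potential, $m_{H^\pm}\ge500$ GeV, and that the 125 GeV state is the lightest scalar. The bound is attained for $m_{H^\pm}\ge523$ GeV, in the alignment limit and entirely through $H^+H^-h$. It gives $R<0.89$ at all energies, while values above $0.56$ occur. For the CP-even scalars of a CP-conserving model, it extends to any number of doublets with a loss of at most 1.6%. We also show that in the aligned, mass-degenerate type II model, the $H^+H^-H$ rate at a muon collider can exceed the $e^+e^-$ rate by a factor growing as $\tan^4\beta$.

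## I. Introduction

The scalar found at 125 GeV by ATLAS and CMS [1] behaves like the Standard Model Higgs boson, but its properties do not fix the number of Higgs doublets. A second doublet, as in the 2HDM or the Minimal Supersymmetric Standard Model (MSSM), adds two neutral scalars and a charged pair $H^\pm$ [2]. At a lepton collider the rate for $H^+H^-$ is set by gauge couplings, whereas that for $H^+H^-h_i$ depends on the potential. Their relative importance is measured by

$$R=\sum_iR_i,\qquad R_i=\frac{\sigma(e^+e^-\to H^+H^-h_i)}{\sigma(e^+e^-\to H^+H^-)} .$$

Earlier studies reached different conclusions. Ferrera, Guasch, López-Val and Solà [3] took $m_{H^\pm}\le350$ GeV with a cap on the trilinear couplings, and found that triple production could dominate. Ahmed [4] took $m_{H^\pm}\ge500$ GeV in the aligned type II model, with degenerate heavy scalars and $\tan\beta=10$. That work found pair production dominant, $H^+H^-H$ the larger triple channel, and no appreciable difference between electron and muon beams. Other benchmarks are studied in [5,6]. The allowed scalar couplings have been mapped numerically in the four Yukawa types [7] and in the general 2HDM [8]. To our knowledge, the cross section itself has not been maximized over the model.

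This paper carries out that maximization analytically in the mass range of [4], without assuming alignment, CP conservation, a $Z_2$ symmetry or mass degeneracy. Pair production turns out always to dominate, but by a much smaller margin than in [4], and the important triple channel is $H^+H^-h$. We then show that the equality of electron and muon rates fails at large $\tan\beta$.

All cross sections are unpolarized, at tree level, and for on-shell scalars. Lepton masses and Yukawa couplings are neglected until Sec. V. Numerical values use $v=246.22$ GeV, $m_h=125$ GeV, $m_Z=91.19$ GeV, $s_W^2=0.231$ and $\alpha=1/128$.

## II. Theoretical Framework

In the Higgs basis the doublets are $H_1=(G^+,(v+\phi_1+iG^0)/\sqrt2)$ and $H_2=(H^+,(\phi_2+i\phi_3)/\sqrt2)$. The general potential is [2]

$$V=Y_1|H_1|^2+Y_2|H_2|^2+(Y_3H_1^\dagger H_2+{\rm h.c.})+V_4,$$

$$\begin{aligned}V_4={}&\tfrac12Z_1|H_1|^4+\tfrac12Z_2|H_2|^4+Z_3|H_1|^2|H_2|^2+Z_4|H_1^\dagger H_2|^2\\&+\Big[\tfrac12Z_5(H_1^\dagger H_2)^2+(Z_6|H_1|^2+Z_7|H_2|^2)H_1^\dagger H_2+{\rm h.c.}\Big].\end{aligned}$$

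We write $m=m_{H^\pm}$, so that $m^2=Y_2+Z_3v^2/2$. The neutral mass matrix has the entries

$$\mathcal M^2_{11}=Z_1v^2,\qquad \mathcal M^2_{12}=v^2\,{\rm Re}Z_6,\qquad \mathcal M^2_{22}=m^2+\tfrac12v^2(Z_4+{\rm Re}Z_5).\tag{1}$$

The other entries follow by rephasing $H_2$, which rotates $(\phi_2,\phi_3)$.

Following [9], we describe the couplings by two vectors in the space of neutral fields,

$$\mathbf e=(1,0,0),\qquad \mathbf q=Z_3\mathbf e+\mathbf z,\qquad \mathbf z=(0,{\rm Re}Z_7,-{\rm Im}Z_7).$$

Let $e_i,q_i$ be their components along the mass eigenstates $h_i$. Then $V\supset vq_ih_iH^+H^-$, and the $ZZh_i$ coupling is $e_i$ times its Standard Model value. The $Zh_ih_j$ coupling is $(g/2c_W)\sum_k\epsilon_{ijk}e_k$.

High-energy scalar scattering splits into blocks of definite hypercharge and isospin, whose spectra do not depend on the doublet basis [10,11]. The two isosinglet blocks are the number $Z_3-Z_4$ and

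$$S=\begin{pmatrix}3Z_1&2Z_3+Z_4&3Z_6&3Z_6^*\\2Z_3+Z_4&3Z_2&3Z_7&3Z_7^*\\3Z_6^*&3Z_7^*&Z_3+2Z_4&3Z_5^*\\3Z_6&3Z_7&3Z_5&Z_3+2Z_4\end{pmatrix}.\tag{2}$$

When $Z_6=Z_7=0$, the isotriplet eigenvalues are

$$Z_3+Z_4,\qquad Z_3\pm|Z_5|,\qquad \tfrac12\Big[Z_1+Z_2\pm\sqrt{(Z_1-Z_2)^2+4|Z_{4,5}|^2}\Big].\tag{3}$$

A parameter point is called *admissible* if:

- **(A)** $V_4\ge0$ for all field values.
- **(B)** All scattering eigenvalues have modulus at most $\Lambda$.
- **(C)** The lightest neutral mass is $m_h$, and $m\ge500$ GeV.

We allow any $\Lambda\in[4\pi,8\pi]$. Numbers refer to the usual choice $\Lambda=8\pi$ unless stated otherwise. Define

$$Z_h=\frac{m_h^2}{v^2},\qquad c_h=\sqrt{1-\frac{3Z_h}{\Lambda}},\qquad Z_*=\frac\Lambda3(1+c_h).\tag{4}$$

Numerically, $Z_h=0.2577$ and $Z_*=16.625$.

The range $|Z_3|\le2\Lambda/3$ can be read from the allowed $(Z_3,Z_4)$ region in [8]. We need a joint inequality, which shows how much of $|\mathbf q|^2$ is lost through misalignment or a nonzero $Z_7$.

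**Lemma 1.** At every admissible point $Z_1\ge Z_h$, and

$$\Delta\equiv Z_*^2-|\mathbf q|^2\ \ge\ (2c_h^2-1)|Z_7|^2+\frac\Lambda2(Z_1-Z_h),\tag{5}$$

$$m_i^2\le m^2+\frac\Lambda3v^2\le3.04\,m^2.\tag{6}$$

*Proof.* A diagonal entry of $\mathcal M^2$ is at least its lowest eigenvalue, so $Z_1\ge Z_h$. Put $U=\Lambda/3$. By (A) and (B) we can write $Z_a=Us_a^2=U(1-c_a^2)$ for $a=1,2$, with $s_a,c_a\in[0,1]$.

Positivity of the upper $2\times2$ block of $\Lambda-S$ gives $|2Z_3+Z_4|\le\Lambda c_1c_2$. Together with $|Z_3-Z_4|\le\Lambda$, this yields

$$|Z_3|\le U(1+c_1c_2).$$

Next, rephase $H_2$ to make $Z_7$ real. For a unit doublet $\chi$, let $f(\vartheta)=V_4(\chi\sin\vartheta,\chi\cos\vartheta)$. Since $2f$ is the value of $Z_1$ in a rotated basis, $0\le f\le U/2$.

The Bernstein–Szegő inequality [12] states that a real trigonometric polynomial $P$ of degree at most $n$ with $|P|\le L$ obeys $P'^2+n^2P^2\le n^2L^2$. Applied to $f-U/4$ with $n=4$, it gives $f'^2\le16f(U/2-f)$. As $f(0)=Z_2/2$ and $f'(0)=2Z_7$,

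$$|Z_7|^2\le U^2s_2^2c_2^2 .$$

Let $d=c_h^2-c_1^2=(Z_1-Z_h)/U$, so that $0\le d\le c_h^2$. Then

$$\begin{aligned}\frac{Z_*^2-Z_3^2}{U^2}&\ge(1+c_h)^2-(1+c_1c_2)^2\ge2(c_h^2-c_1^2c_2^2)\\&=2\big(c_h^2s_2^2c_2^2+c_h^2s_2^4+dc_2^2\big)\ge2c_h^2s_2^2c_2^2+\tfrac32d .\end{aligned}$$

The last step uses $s_2^4+c_2^2\ge3/4$. Since $|\mathbf q|^2=Z_3^2+|Z_7|^2$, this proves (5).

Finally, a rephasing brings any unit vector to the form $\mathbf n=(\cos\psi,\sin\psi,0)$. Put $\xi=(\cos\psi,0,\frac12\sin\psi,\frac12\sin\psi)$. Equations (1) and (2) give

$$\frac{\mathbf n^T\mathcal M^2\mathbf n-m^2\sin^2\psi}{v^2}=\frac13\xi^TS\xi+\frac{\sin^2\psi}{6}(Z_4-Z_3)\le\frac\Lambda3|\xi|^2+\frac\Lambda6\sin^2\psi=\frac\Lambda3 .$$

This proves (6). ∎

In particular $m_i<2m$, so no neutral scalar can resonate in the $H^+H^-$ channel.

## III. Charged Higgs Pair Production

Pair production through $\gamma/Z$ exchange is standard, and is the same in the 2HDM and the MSSM [3,4]. We recall it to fix the normalization. For lepton chirality $\chi=L,R$ with current $j_\chi$, write the amplitude as $(e^2/s)\,j_\chi\cdot\mathcal J_\chi$. For $H^+(p_+)H^-(p_-)$,

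$$\mathcal J_\chi=(1+\rho_\chi)(p_+-p_-),$$

$$\rho_L=\frac{(\frac12-s_W^2)^2}{s_W^2c_W^2}\,\frac{s}{s-m_Z^2},\qquad \rho_R=-\frac{\frac12-s_W^2}{c_W^2}\,\frac{s}{s-m_Z^2}.$$

After averaging over the orientation of the final state, the rate is proportional to $\sum_\chi|\vec{\mathcal J}_\chi|^2$. Here and below, three-vectors refer to the center-of-mass frame. With $b_x=\sqrt{1-4m^2/x}$,

$$\sigma(H^+H^-)=\frac{\pi\alpha^2}{6s}\,\mathcal D\,b_s^3,\qquad \mathcal D=\sum_\chi(1+\rho_\chi)^2.\tag{7}$$

Triple production will involve the weights

$$\eta_1=\frac1{\mathcal D}\sum_\chi\rho_\chi(1+\rho_\chi),\qquad \eta_2=\frac1{\mathcal D}\sum_\chi\rho_\chi^2,\qquad \eta_3=\frac{\eta_2}{(1-2s_W^2)^2}.$$

For $\sqrt s\ge1$ TeV one has $1<s/(s-m_Z^2)<1.0084$, and therefore

$$\mathcal D<2.41,\qquad 0<\eta_1\le\sqrt{\eta_2},\qquad \eta_2<0.122,\qquad \eta_3<0.43.\tag{8}$$

Since $b_s^3/s$ peaks at $s=10m^2$, the pair cross section is always below $5.6\ {\rm fb}\times(500\ {\rm GeV}/m)^2$.

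## IV. Triple Higgs Production

The amplitudes for $H^+H^-h_i$ were evaluated numerically in [3–6]. The closely related production of a stop pair with a Higgs boson was treated in [13], including its Dalitz density. We derive a form that separates the couplings from positive kinematic functions, and then compare those functions.

### Cross section

Let $h_i$ have momentum $k$ and mass $m_0$. Define

$$P=p_++p_-+k,\qquad t=(p_++p_-)^2,\qquad D_\pm=(p_\pm+k)^2-m^2,$$

$$J=\frac{P-2p_-}{D_+}-\frac{P-2p_+}{D_-},\qquad J'=p_+-p_- .$$

Note that $P\cdot J=0$. Doublet models have no tree-level $\gamma W^\pm H^\mp$ or $ZW^\pm H^\mp$ vertex. The only diagrams are therefore emission from $H^\pm$, $Z^*\to h_iZ^*$, and $Z^*\to h_ih_j^*$. Up to an irrelevant phase in the last term, they give

$$\frac{\mathcal J_\chi}{v}=(1+\rho_\chi)q_iJ+\rho_\chi\zeta e_i\frac{J'}{t-m_Z^2}+\frac{2\rho_\chi\,a_i(t)}{1-2s_W^2}\,k,\tag{9}$$

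where $\zeta=2m_Z^2/v^2$ and

$$\mathbf a(t)=\mathbf e\times(t-\mathcal M^2)^{-1}\mathbf q .\tag{10}$$

The first two terms of (9) are odd under $p_+\leftrightarrow p_-$ and the third is even. The third thus does not interfere with the others in the total rate.

The range of $t$ is $4m^2\le t\le T=(\sqrt s-m_0)^2$. Put

$$\Sigma=s-t+m_0^2,\qquad p=\sqrt{\Sigma^2-4sm_0^2},\qquad w=b_tp,\qquad y=w/\Sigma .$$

At fixed $t$ we have $D_++D_-=\Sigma$ and $|D_+-D_-|\le w$. The required products are

$$\begin{aligned}|\vec J|^2&=(s-4m^2)\frac{\Sigma^2}{D_+^2D_-^2}-\frac{4(\Sigma-m_0^2)}{D_+D_-},\\ \vec J\cdot\vec J'&=\frac{(t-4m^2)\Sigma+\frac12(D_+-D_-)^2}{D_+D_-},\\ |\vec J'|^2&=t-4m^2+\frac{(D_+-D_-)^2}{4s},\qquad 4|\vec k|^2=\frac{p^2}s .\end{aligned}$$

Integrating over $D_+$ and including the $Z$ propagator gives, in the same order,

$$\begin{aligned}f_0&=\frac8\Sigma\Big[(s-4m^2)\frac{y}{1-y^2}+(2t-s-4m^2)\,{\rm artanh}\,y\Big],\\ f_1&=\frac{4(t-4m^2)\,{\rm artanh}\,y+2w\,(y^{-1}{\rm artanh}\,y-1)}{t-m_Z^2},\\ f_2&=\frac{w(t-4m^2)+w^3/(12s)}{(t-m_Z^2)^2},\qquad f_3=\frac{wp^2}{s}.\end{aligned}\tag{11}$$

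The phase-space measures are $d\Phi_3=dt\,dD_+/(128\pi^3s)$ and $\Phi_2=b_s/8\pi$. Define

$$\varepsilon=\frac{v^2}{16\pi^2m^2},\qquad F[f]=\frac{m^2}{s^2b_s^3}\int_{4m^2}^Tf\,dt,\qquad F_n=F[f_n].$$

The exact ratio is then

$$R_i=\varepsilon\Big(q_i^2F_0+2\eta_1\zeta q_ie_iF_1+\eta_2\zeta^2e_i^2F_2+\eta_3F[a_i^2f_3]\Big)_{m_0=m_i}.\tag{12}$$

### Kinematic comparisons

**Lemma 2.** At fixed $s,t,m$, each $f_n$ is non-negative and non-increasing in $m_0$. (It is set to zero when $t>T$.)

*Proof.* As $m_0$ grows, $\Sigma$ increases and

$$p^2=[(\sqrt s-\sqrt t)^2-m_0^2]\,[(\sqrt s+\sqrt t)^2-m_0^2]$$

decreases. Hence $w$ and $y$ decrease, which settles $f_1,f_2,f_3$. The bracket in $f_0$ vanishes at $y=0$, and its $y$-derivative is at least $2(t-4m^2)/(1-y^2)\ge0$. ∎

The next lemma controls neutral scalar exchange, including its CP-violating part, uniformly in energy.

**Lemma 3.** If $m_0\le m/4$ and $M^2=3.04\,m^2$, then $F[f_3/(t-M^2)^2]\le F_0$ for all $s$.

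*Proof.* Set $m=1$ and

$$\delta=T-4,\quad \delta'=(\sqrt s+m_0)^2-4,\quad p_0^2=\delta\delta',\quad b=b_T,\quad u=\frac{T-t}{\delta}\in[0,1].$$

From $p^2=u\delta(u\delta+\delta'-\delta)$ we get

$$up_0\le p\le\sqrt u\,p_0.\tag{13}$$

For any $m_0$ and $0<M^2<4$, changing variable to $x=b_t$ gives

$$E\equiv\int\frac{f_3\,dt}{(t-M^2)^2}\le\frac{p_0^3}{s}\int_0^b\frac{8x^2\,dx}{(4-M^2+M^2x^2)^2}\le\frac{p_0^3}{s}\,\frac{8b^3}{3(4-M^2)(4-M^2+M^2b^2)}.\tag{14}$$

The last step follows by comparing derivatives in $b$.

We now bound $N=\int f_0\,dt$ from below. Let $\theta=(s-t)/(s-4)$, which lies in $[u,1]$. Since $0\le{\rm artanh}\,y\le y/(1-y^2)$,

$$\frac y{1-y^2}+(1-2\theta)\,{\rm artanh}\,y\ \ge\ \min(1,2-2\theta)\,\frac y{1-y^2}\ \ge\ (1-\theta^2)\,\frac y{1-y^2}.$$

Using $\Sigma^2-w^2=4(stm_0^2+p^2)/t$, we find

$$f_0\ge\frac{2(1+u)\,(t-4)^{3/2}\sqrt t\;p}{stm_0^2+p^2}.$$

Insert $t-4=\delta(1-u)$, $T(1-u)\le t\le T$ and (13). With $W=(1-u)^2(1+u)$ and $A=sTm_0^2$,

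$$N\ge2\sqrt T\,\delta^{5/2}p_0\int_0^1\frac{W\,du}{A/u+p_0^2\sqrt u}.$$

By the Cauchy–Schwarz inequality, this integral is at least

$$\frac{\big(\int W\sqrt u\big)^2}{A\int W+p_0^2\int Wu^{3/2}}=\frac{(64/315)^2}{\frac5{12}A+\frac{256}{3465}p_0^2}\ge\frac1{10.1A+1.8p_0^2}.$$

Furthermore,

$$\frac{\delta'}s\le\frac{\delta'}T=1+\frac{4m_0}{\sqrt T}-\frac{4(1-m_0^2)}T\le\frac1{1-m_0^2}\le\frac{16}{15}.$$

Combining these estimates with $M^2=3.04$ and $\delta=Tb^2$ gives

$$\frac EN\le\frac{\delta'}T\,\frac4{2.88}\,\frac{10.1m_0^2+1.8b^2\delta'/s}{0.96+3.04b^2}\le1.482\,\frac{0.632+1.92b^2}{0.96+3.04b^2}<0.98.\qquad∎$$

### The maximum

By (12), the ratio for an aligned 125 GeV boson with $\mathbf q=Z\mathbf e$ is

$$Q(Z)=\varepsilon\big(Z^2F_0+2\eta_1\zeta ZF_1+\eta_2\zeta^2F_2\big)_{m_0=m_h}.$$

**Theorem 1.** At every admissible point and every $\sqrt s>2m+m_h$,

$$\boxed{R\le Q(Z_*)}\tag{15}$$

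Equality holds exactly when $Z_1=Z_h$, $Z_7=0$ and $Z_3=Z_*$. The model is then aligned, and only $H^+H^-h$ is produced. Such admissible points exist for every $m\ge523$ GeV.

*Proof.* By Lemma 2, the first three terms of (12) can only increase if we replace $q_ie_i$ by $|q_ie_i|$ and each $m_i$ by $m_h$. Now use

$$\sum_iq_i^2=Z_*^2-\Delta,\qquad \sum_i|q_ie_i|\le|\mathbf q|\le Z_*,\qquad \sum_ie_i^2=1 .$$

These terms therefore contribute at most $Q(Z_*)-\varepsilon\Delta F_0$ to $R$. We show that the last term of (12) cannot make up this deficit.

Let $G=(t-\mathcal M^2)^{-1}$ and $M^2=3.04m^2$. By (6), $\|G\|\le1/(t-M^2)$. The resolvent identity gives

$$G\mathbf e=\frac{\mathbf e+G(\mathcal M^2-m_h^2)\mathbf e}{t-m_h^2}.$$

Since the spectrum of $\mathcal M^2-m_h^2$ lies in $[0,M^2]$,

$$|(\mathcal M^2-m_h^2)\mathbf e|^2\le M^2\,\mathbf e^T(\mathcal M^2-m_h^2)\mathbf e=M^2v^2(Z_1-Z_h).$$

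The term proportional to $\mathbf e$ drops out of (10). Using $|Z_3|\le2\Lambda/3$, we obtain

$$|\mathbf a(t)|\le\frac{|Z_7|+\gamma\sqrt{Z_1-Z_h}}{t-M^2},\qquad \gamma=\frac{2\Lambda}3\,\frac{Mv}{4m^2-m_h^2}.$$

Cauchy–Schwarz and (5) give, for $m\ge500$ GeV and $4\pi\le\Lambda\le8\pi$,

$$\Big(|Z_7|+\gamma\sqrt{Z_1-Z_h}\Big)^2\le\Big(\frac1{2c_h^2-1}+\frac{2\gamma^2}\Lambda\Big)\Delta\le(1.15+1.07)\,\Delta .$$

By Lemmas 2 and 3 and (8), the last terms of (12) sum to at most $0.43\times2.22\,\varepsilon\Delta F_0\le0.96\,\varepsilon\Delta F_0$. Hence

$$R\le Q(Z_*)-0.04\,\varepsilon\Delta F_0 .$$

Equality in (15) requires $\Delta=0$. Then (5) gives $Z_7=0$ and $Z_1=Z_h$, so $\mathbf e$ is an eigenvector of mass $m_h$ and $R=Q(Z_3)$ with $Z_3=\pm Z_*$. The plus sign is selected by $\eta_1F_1>0$.

For existence, take

$$Z_1=Z_h,\qquad Z_3=Z_*,\qquad Z_4=Z_*-\Lambda,\qquad Z_2=Z_5=Z_6=Z_7=0.\tag{16}$$

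Condition (A) holds because $Z_3$ and $Z_3+Z_4=U(2c_h-1)$ are positive. We have $Z_3-Z_4=\Lambda$, and the eigenvalues of $S$ are $\Lambda$, $3Z_h-\Lambda$ and, twice, $\Lambda(c_h-1)$. Those in (3) are at most $2U$ in modulus, so (B) holds. The other neutral masses are $m_H^2=m_A^2=m^2+Z_4v^2/2$, which exceed $m_h^2$ for $m\ge523$ GeV. ∎

For $m\ge710$ GeV the point (16) has $Y_2>0$. Up to a constant, its potential is then $\frac12Z_h(|H_1|^2-v^2/2)^2$ plus a non-negative remainder. Requiring a global minimum therefore does not lower the maximum in this range.

For $523\le m<710$ GeV we claim only a local minimum. There the maximum is also approached with strictly positive $V_4$, by taking $Z_2\to0^+$, $Z_3=U(1+c_hc_2)$ and $Z_4=Z_3-\Lambda$.

The type II model comes close to the maximum for every $\tan\beta$. In the $Z_2$ basis, choose

$$\lambda_1=\lambda_2=Z_h,\qquad \lambda_3=\tfrac13(2\Lambda-7Z_h),\qquad \lambda_4=\lambda_5=\tfrac13(5Z_h-\Lambda).$$

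Since $\lambda_3+\lambda_4+\lambda_5=Z_h$, the quartic potential is positive and invariant under real rotations of the doublets, so $Z_n=\lambda_n$. Equations (2) and (3) show that (B) holds.

For $m\ge706$ GeV one has $m_H^2=m^2+\lambda_4v^2>m_h^2$ and $Y_2>0$, and the vacuum is again global. Also $m_A=m$, so the extra scalars give no one-loop contribution to $\Delta\rho$. These points reach at least $(\lambda_3/Z_*)^2>94\%$ of the maximum at every energy.

### A bound valid at all energies

For $r=m_0^2/m^2$, define the familiar scalar splitting integral

$$I(r)=\int_0^1\frac{z(1-z)\,dz}{z^2+r(1-z)}=-1-\frac{1-r}2\ln r+\frac{(3-r)\sqrt r}{\sqrt{4-r}}\arccos\frac{\sqrt r}2\qquad(r<4).$$

**Lemma 4.** As $s\to\infty$, $F_0\to2I(r)$. For every $s$,

$$F_0\le\bar F\equiv2I(r)+0.097\Big(\frac m{m_0}+\frac14\Big).\tag{17}$$

*Proof.* Write $F_0=F'+F''$, corresponding to the two terms of $f_0$. Substitute $\Sigma=sz+m_0^2/z$ with $z\ge m_0/\sqrt s$. Then $p=sz-m_0^2/z$, $t=(1-z)(s-m_0^2/z)$ and $|dt|=p\,dz/z$, so

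$$F'=\frac2s\int\frac{dz}z\,\frac{b_t}{b_s}\,\frac{p^2t}{p^2+rst}.$$

The last fraction increases with $p$ and with $t$. Since $p\le sz$, $t\le s(1-z)$ and $b_t\le b_s$, we get $F'\le2I$. Dominated convergence gives $F'\to2I$.

In modulus, the integrand of $F''$ is at most $(1-y^2)\,y^{-1}{\rm artanh}\,y$ times that of $F'$. This factor is at most one and tends to zero at fixed $z$. Hence $F''\to0$.

For finite $s$, put $\omega=s-t$, so that $\Sigma\ge\omega\ge\omega_0=m_0(2\sqrt s-m_0)$. Let $X=sb_s^2/(2\omega_0)$. If $X\le1$, then $F''\le0$. Otherwise we drop the negative part of the integrand and use $y\le b_s$:

$$F''\le\frac{8m^2\,{\rm artanh}\,b_s}{sb_s}\Big(\ln X-1+\frac1X\Big).$$

The last factor is below $X/6$. Indeed, the difference is positive at $X=1$ and at its only local minimum, $X=3+\sqrt3$. Thus

$$F''\le\frac m{6m_0}\,\frac{2\sqrt s}{2\sqrt s-m_0}\;b_s\sqrt{1-b_s^2}\,{\rm artanh}\,b_s .$$

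The middle fraction is at most $1+m_0/4m$. With $b_s=\tanh\tau$, the remaining function is $\tau\sinh\tau/\cosh^2\tau$. It is log-concave and peaks between $\tau=1.4$ and $1.5$, and the tangent to its logarithm at $1.5$ bounds it by $0.58$. This proves (17). ∎

The $Z$-emission terms are small. At $m_0=m_h$, the inequalities $p\le s$, $b_t\le b_s$ and $t^2/(t-m_Z^2)^2<1.017$ give

$$F_2\le1.017\Big(\frac{m^2}s\ln\frac s{4m^2}+\frac1{48}\Big)<0.12 .$$

Cauchy–Schwarz gives $F_1^2\le F_0F_2$. With (8), it follows that $Q(Z_*)\le\varepsilon\big(Z_*\sqrt{\bar F}+0.034\big)^2$. For $\Lambda=8\pi$, every admissible point therefore obeys

$$R\le1.003\,\varepsilon Z_*^2\,\bar F<0.89\tag{18}$$

at all energies. The middle expression decreases with $m$, and the constant is its value at 500 GeV. Conversely, the limit $s\to\infty$ at the point (16) shows that the supremum of $R$ is at least $2\varepsilon Z_*^2I$.

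| $m$ (GeV) | 500 | 600 | 800 | 1000 | 1500 |
|---|---|---|---|---|---|
| $2I(m_h^2/m^2)$ | 1.669 | 1.909 | 2.318 | 2.658 | 3.317 |
| $\sup R$ is at least | – | 0.56 | 0.38 | 0.28 | 0.15 |
| $\sup R$ is at most | 0.89 | 0.71 | 0.50 | 0.37 | 0.22 |
| $\sum_i\sigma(H^+H^-h_i)$ is at most (fb) | 5.0 | 2.8 | 1.1 | 0.52 | 0.14 |

*Table I. Elementary bounds over all admissible points and all energies. The exact maximum at a given energy is (15). The last row multiplies two separate upper bounds and is conservative.*

The normalization can be checked against [4] by a rough hand quadrature, on which no proof depends. Take $m=500$ GeV, $\sqrt s=3$ TeV and $m_0=m_h$. Then (11) gives

| $\Sigma/m^2$ | 3 | 4 | 6 | 8 | 12 | 16 | 20 | 24 | 28 | 32 |
|---|---|---|---|---|---|---|---|---|---|---|
| $f_0$ | 0 | 99 | 128 | 125 | 94 | 62 | 37 | 19 | 7 | 0 |

and so $F_0\approx1.55$. For $Z_3=Z_h$, which corresponds to $m_{12}^2=m^2\sin\beta\cos\beta$, this gives $R_h\approx1.6\times10^{-4}$. The ratio of the entries in Table III of [4] is $1.63\times10^{-4}$. The ceiling (15) at the same mass and energy is about $0.66$, or $1.8$ fb.

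### Any number of doublets

**Theorem 2.** Consider a CP-conserving model with any number of Higgs doublets, satisfying (B) and (C) for a charged mass eigenstate $H^\pm$. The sum of $R_i$ over all CP-even scalars is at most $Q(2\Lambda/3)$. For $\Lambda=8\pi$ this is below $1.016\,Q(Z_*)$.

*Proof.* Write $V_4=\frac12\sum Z_{ab,cd}(H_a^\dagger H_b)(H_c^\dagger H_d)$ with $Z_{ab,cd}=Z_{cd,ab}$. Choose a basis in which $H_1$ carries the vacuum value and $H_2$ contains $H^+$. Then $|\mathbf q|^2=\sum_a|Z_{1a,22}|^2$, and

$$3Z_{1a,22}=(2Z_{1a,22}+Z_{12,2a})+(Z_{1a,22}-Z_{12,2a}).$$

The two brackets are entries of the isosinglet scattering matrices (see [14] for the multi-doublet setting). The first connects $H_2\bar H_2$ with $H_1\bar H_a$, and the second connects $H_1H_2$ with $H_aH_2$. As vectors in $a$, each is part of a row or column of a matrix of norm at most $\Lambda$. Hence $|\mathbf q|\le2\Lambda/3$.

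The $\gamma$ and $Z$ couplings to charged scalars are diagonal, so the first two terms of (9) are unchanged. The third vanishes, because $Z$ connects a CP-even scalar only to CP-odd ones, which do not couple to $H^+H^-$. The first step of the proof of Theorem 1 now gives the bound. Finally, $Q(2\Lambda/3)/Q(Z_*)\le4/(1+c_h)^2$. ∎

Adding decoupled doublets to (16) shows that this bound is optimal to within 1.6% for $m\ge523$ GeV.

### The heavy channel in the type II model

Consider the aligned CP-conserving model with softly broken $Z_2$. Put $t_\beta=\tan\beta\ge1$ and $x=[m_H^2-m_{12}^2/(\sin\beta\cos\beta)]/v^2$. The standard mass relations [2] give

$$\lambda_1=Z_h+xt_\beta^2,\qquad \lambda_2=Z_h+x/t_\beta^2,\qquad \lambda_3+\lambda_4+\lambda_5=Z_h-x .$$

Rotating to the Higgs basis,

$$Z_2=Z_h+x\,(t_\beta-1/t_\beta)^2,\qquad Z_7=-x\,(t_\beta-1/t_\beta).\tag{19}$$

Here $R_H=\varepsilon Z_7^2F_0$ exactly. The condition $0\le\lambda_1\le\Lambda/3$ implies

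$$|Z_7|\le\Big(\frac\Lambda3-Z_h\Big)\frac{t_\beta^2-1}{t_\beta^3}\le\frac2{3\sqrt3}\Big(\frac\Lambda3-Z_h\Big).$$

Although the coupling grows with $t_\beta$ at fixed $x$, its allowed range thus shrinks at large $t_\beta$.

For $m_H=m=500$ GeV, Lemma 4 gives $F_0<0.54$. Hence $R_H<0.0082$ for all $t_\beta$, and $R_H<5.4\times10^{-4}$ for $t_\beta=10$. Even with the looser limit $\Lambda=16\pi$ of 2HDMC [15], the latter bound is $2.3\times10^{-3}$. The value $0.12$ fb in Table III of [4] corresponds to $R_H\approx0.04$. It is therefore incompatible with tree-level unitarity at the stated parameters.

## V. Cross Section at $e^+e^-$ and $\mu^+\mu^-$ Colliders

The preceding results hold for either beam when Yukawa couplings are neglected. Reference [4] found the muon Yukawa diagrams unimportant for its 2HDM benchmark. Large multi-Higgs rates at muon colliders are known to arise from higher-dimension muon–Higgs operators [16]. We show that the renormalizable 2HDM already distinguishes the two machines.

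Take the spectrum of [4]: the aligned, CP-conserving type II model with $m_H=m_A=m$. Then $Z_4=Z_5=Z_6=0$ and $Z_3=Z_h+2x$. Let $\sigma_e$ and $\sigma_\mu$ be the $H^+H^-H$ cross sections. In $\sigma_\mu$ we keep the lowest nonvanishing order in $m_\mu$ for each helicity configuration. Thus $\sigma_\mu=\sigma_e+\sigma_{\rm eq}$, where $\sigma_{\rm eq}$ comes from equal beam helicities.

**Theorem 3.** For $x>0$, $t_\beta>1$ and every $\sqrt s>3m$,

$$\frac{\sigma_\mu}{\sigma_e}\ \ge\ 1+\frac{27\,m_\mu^2m^2}{640\pi^2\alpha^2\mathcal D\,v^4}\,(t_\beta^2-1)^2\ \ge\ 1+2.2\times10^{-5}\Big(\frac m{500\ {\rm GeV}}\Big)^2(t_\beta^2-1)^2 .\tag{20}$$

*Proof.* Let $\langle\cdot\rangle$ be the average over three-body phase space. For each equal-helicity amplitude $\mathcal A$, in unitary gauge, we use $\langle|\mathcal A|^2\rangle\ge|\langle\mathcal A\rangle|^2$. At first order in $m_\mu$ there are three classes of diagrams.

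1. Diagrams with an $s$-channel $\gamma$ or $Z$ are linear in the conserved current $J$. They vanish on averaging over orientations.
2. In every other diagram containing a vector boson, that boson turns into two final scalars of equal mass. The diagram is odd under exchange of their momenta, so its average vanishes. This includes all diagrams with a scalar emitted from the lepton line.
3. The remaining diagrams have an $s$-channel $h$ or $H$ followed by scalar vertices. The corresponding $A$ diagrams vanish by CP.

The muon couplings are $y_h=m_\mu/v$ and $y_H=-t_\beta m_\mu/v$. The third class gives, up to a phase,

$$\bar vu\Big[\frac{y_H\Gamma_H}{s-m^2}+\frac{y_h\Gamma_h}{s-m_h^2}\Big],$$

where

$$\begin{aligned}\Gamma_H&=Z_2+Z_7^2v^2\Big(\frac1{D_+}+\frac1{D_-}+\frac3{t-m^2}\Big)+\frac{Z_3^2v^2}{t-m_h^2},\\ \Gamma_h&=Z_7\Big[1+Z_3v^2\Big(\frac1{D_+}+\frac1{D_-}+\frac1{t-m^2}\Big)\Big].\end{aligned}$$

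All denominators are positive, $Z_2$ and $Z_3$ are positive, and $Z_7$ is negative. Every term in the amplitude therefore has the same sign. Keeping only the contact term $Z_2$, and using $\sum|\bar vu|^2=2s$, we obtain

$$\sigma_{\rm eq}\ge\frac{y_H^2Z_2^2\,\Phi_3}{4(s-m^2)^2}.\tag{21}$$

Equations (7) and (9) give

$$\sigma_e=\frac{4\pi^2\alpha^2\mathcal D}{3s^2}\,Z_7^2v^2\,\Phi_3\,\langle|\vec J|^2\rangle .$$

By (19), $t_\beta Z_2\ge(t_\beta^2-1)|Z_7|$. Hence

$$\frac{\sigma_{\rm eq}}{\sigma_e}\ge\frac{3m_\mu^2\,(t_\beta^2-1)^2}{16\pi^2\alpha^2\mathcal D\,v^4\,\langle|\vec J|^2\rangle}.\tag{22}$$

It remains to bound the average. Set $m=m_0=1$ and use the notation of Lemma 3. Since $\vec J=2\vec p_+/D_--2\vec p_-/D_+$, and phase space is symmetric in the three momenta,

$$\langle|\vec J|^2\rangle\le16\Big\langle\frac{|\vec k|^2}{(t-1)^2}\Big\rangle=\frac{4\int f_3\,(t-1)^{-2}\,dt}{\int w\,dt}.$$

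The numerator is bounded by (14) with $M=1$. From (13) and $b_t\ge b\sqrt{1-u}$, the denominator is at least $\frac4{15}bp_0\delta$. Also $\delta'/s=1+2/\sqrt s-3/s\le4/3$. Therefore

$$\langle|\vec J|^2\rangle\le15\,\frac{\delta'}s\,\frac{8b^2}{9(3+b^2)}\le\frac{40}9 .$$

Restoring $m$ and inserting this in (22) proves (20). ∎

For $m=800$ GeV, the muon rate is at least 45 times the electron rate at $\tan\beta=30$, and at least 350 times at $\tan\beta=50$. As $s\to\infty$, Lemma 4 gives $m^2\langle|\vec J|^2\rangle\to4I(1)$, which raises the coefficient in (20) by a factor $5.3$. The rates then differ by more than a factor of two even for $m=500$ GeV and $\tan\beta=10$.

The absolute rate remains modest. For $Z_2=8$ and $\tan\beta=50$, the bound (21) tends to about 1% of the pair cross section. The proof uses only the lepton couplings, so it also applies to the lepton-specific model.

## VI. Summary

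The summed $e^+e^-\to H^+H^-h_i$ cross section has been maximized at tree level over the general 2HDM. For $m_{H^\pm}\ge523$ GeV, its maximum at each energy is that of a single aligned 125 GeV boson with coupling $Z_*v$ to $H^+H^-$. Neither mixing nor CP violation can increase it.

Pair production is the larger source for all $m_{H^\pm}\ge500$ GeV and all energies, although triple production can exceed half of it. In the aligned type II model with degenerate heavy scalars, $H^+H^-H$ stays below 1% of pair production in $e^+e^-$ collisions. At a muon collider, the quartic contact interaction enhances this channel by a factor growing as $\tan^4\beta$.

These statements have three limitations. First, the maximum is not shown to be attained below 523 GeV, and requiring a global vacuum may lower it below 710 GeV. Second, collider and flavor limits have not been imposed. They leave the upper bounds valid, but may exclude the saturating points and the large-$\tan\beta$ examples. Third, the saturating points lie at the unitarity boundary, where loop and finite-width corrections can be large. The more conservative choice $\Lambda=4\pi$ reduces the maximum to about a quarter.

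## References

[1] ATLAS Collaboration, Phys. Lett. B 716 (2012) 1; CMS Collaboration, Phys. Lett. B 716 (2012) 30.

[2] G. C. Branco et al., *Theory and phenomenology of two-Higgs-doublet models*, arXiv:1106.0034.

[3] G. Ferrera, J. Guasch, D. López-Val and J. Solà, *Triple Higgs boson production in the Linear Collider*, arXiv:0707.3162.

[4] I. Ahmed, *Sources of Charged Higgs Pair Through Double or Triple Higgs Production at Linear Colliders*, arXiv:1502.06445.

[5] *Observability of Charged Higgs through Triple or Double Higgs Production in a General Two Higgs Doublet Model at an $e^+e^-$ Linear Collider*, arXiv:1401.4841.

[6] *Double and Triple Higgs Boson Production at Future Linear Colliders*, arXiv:2003.08193.

[7] F. Arco, S. Heinemeyer and M. J. Herrero, arXiv:2005.10576 and arXiv:2203.12684.

[8] D. Jurčiukonis and L. Lavoura, *The three- and four-Higgs couplings in the general two-Higgs-doublet model*, arXiv:1807.04244.

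[9] B. Grzadkowski, O. M. Ogreid and P. Osland, arXiv:1409.7265.

[10] I. F. Ginzburg and I. P. Ivanov, *Tree-level unitarity constraints in the most general 2HDM*, arXiv:hep-ph/0508020.

[11] S. Kanemura and K. Yagyu, *Unitarity bound in the most general two Higgs doublet model*, arXiv:1509.06060.

[12] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, 1995), Sec. 5.1.

[13] G. Bélanger, F. Boudjema, T. Kon and V. Lafage, arXiv:hep-ph/9811334; A. Djouadi, J.-L. Kneur and G. Moultaka, arXiv:hep-ph/9903218.

[14] M. P. Bento, H. E. Haber, J. C. Romão and J. P. Silva, *Multi-Higgs doublet models: physical parametrization, sum rules and unitarity bounds*, arXiv:1708.09408.

[15] D. Eriksson, J. Rathsman and O. Stål, *2HDMC – Two-Higgs-Doublet Model Calculator*, arXiv:0902.0851.

[16] R. Dermisek et al., arXiv:2108.10950 and arXiv:2311.05078.
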